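\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Sharp threshold and stochastic homogenization of optimal transport regularization in dynamic PET reconstruction}
\author{Claude}
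\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic positron emission tomography (PET), a moving mass distribution is reconstructed from a Poisson point process whose intensity is proportional to a parameter $q$. For a reconstruction functional with $N$ time bins and optimal transport regularization of weight $\beta$, Mauritz and Wirth proved $\Gamma$-convergence to a Kullback--Leibler divergence as $q\to\infty$ and $\beta\to0$, provided that $N$ or $1/\beta$ grows more slowly than $q$. We show that the exact condition is $\min\{N,\beta^{-1/2}\}\in o(q)$. It is necessary and sufficient for every ground truth, and it extends to arbitrary bins. For equidistant bins we also compute the $\Gamma$-limit in all remaining regimes. It is a homogenized functional that depends on the limits of $\beta q^2$ and $q/N$. Finally, the same condition decides whether the reconstructions converge to a ground truth supported in the interior of the field of view.
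\end{abstract}

\section{Introduction}

Positron emission tomography (PET) locates a radioactive tracer by means of the photon pairs that its decays produce. Each detected pair, called an event, provides a time and a line near which a decay took place. The list of all events is a sample of a Poisson point process (PPP). If the tracer moves, no two events stem from the same configuration. A reconstruction method must then pool events over time, either by collecting them in time bins or by penalizing fast motion. We determine how much pooling is needed as the intensity tends to infinity, and what happens with less.

We consider the method of \cite{SSW,MSW}, which belongs to the class of dynamic inverse problems with optimal transport regularization \cite{BF}. It recovers a nonnegative measure $\rho$ on $[0,T]\times D$ by minimizing
\begin{equation}\label{eq:En}
\cE_n(\rho)=\|A\rho\|-\frac1{q_n}\int\log(B_n^{u_n}\rho)\dd E_n+\beta_nS(\rho).
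\end{equation}
The measurement $E_n$ is drawn from a PPP with intensity $q_nA\rho^\dagger$, where $A$ is the forward operator and $\rho^\dagger$ the ground truth. The operator $B_n^{u_n}$ averages the predicted intensity over $N_n$ time bins and over detector pairs, and it weights scattered photons by a factor $u_n$. The regularizer is the Benamou--Brenier energy
\[
S(\rho)=\min\Big\{\int\big|\tfrac{\mathrm d\eta}{\mathrm d\rho}\big|^2\dd\rho\ \Big|\ \eta\ll\rho,\ \partial_t\rho+\operatorname{div}\eta=0\Big\}\in[0,\infty].
\]

Mauritz and Wirth \cite[Thm.\,5.6]{MW} studied the limit $q_n\to\infty$, $\beta_n\to0$, $N_n\to\infty$ for monotone parameters and nested, quasiuniform bins and detectors. Under the condition
\begin{equation}\label{eq:old}
1/\beta_{n+1}\in o(q_n)\qquad\text{or}\qquad N_n\in o(q_n)
\end{equation}
they proved that $\cE_n$ almost surely $\Gamma$-converges to the Kullback--Leibler type functional
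\begin{equation}\label{eq:Einf}
\cE_\infty(\rho)=\|A\rho\|-\int\log(B^u_\infty\rho)\dd A\rho^\dagger
\end{equation}
on the measures whose mass is constant in time. They deduced convergence of the minimizers to $\rho^\dagger$ when $u=1$ and the detectors shrink. To our knowledge \eqref{eq:old} is the weakest condition known, and \cite[Rem.\,5.7]{MW} argues that its first alternative is the natural one.

A scaling argument points to a different threshold. Consecutive events are about $1/q_n$ apart in time. A reconstruction that follows each of them has speed of order $q_n$, so it pays $\beta_nq_n^2$ and gains an amount of order one. Hence $\sqrt{\beta_n}$ acts as a bin length, much like the effective bandwidth of a smoothing spline \cite{Silverman}. We prove that this threshold is the correct one.

Overfitting and consistency regimes have been separated by variational methods in other problems, for instance in \cite{GTM}. At the threshold we use the subadditive approach to stochastic homogenization of Dal Maso and Modica \cite{DMM}. Our cell problem is a measure-valued relative of the least action problem in a Poisson environment \cite{BCK}.

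\subsection{Contributions of the article}
Let $N_n^*$ be the largest number of bin endpoints with mutual distances at least $1/q_n$. Our condition is
\begin{equation}\label{eq:star}
\min\{N_n^*,\beta_n^{-1/2}\}\in o(q_n).\tag{$\star$}
\end{equation}
For quasiuniform bins one has $N_n^*\simeq\min\{N_n,q_n\}$, so that $N_n^*$ may be replaced by $N_n$ in \eqref{eq:star}. The results are arranged as follows.
\begin{itemize}
\item Sections \ref{sec:ppp} to \ref{sec:forward} provide the tools: a law of large numbers on the time scale $1/q_n$, a count of rare bursts of events, and estimates for the regularizer and the forward operator.

\item Theorem \ref{thm:threshold} shows that $\cE_n$ almost surely $\Gamma$-converges to $\cE_\infty$ if \eqref{eq:star} holds. Otherwise it almost surely does not, for any ground truth, as long as the detectors have some spatial resolution. No monotonicity, nestedness, quasiuniformity or connectedness is assumed, and unbinned event times are allowed. For $\beta_n=q_n^{-\gamma}$ and $N_n\ge q_n$ equidistant bins, the range $\gamma<1$ of \eqref{eq:old} becomes the exact range $\gamma<2$.

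\item Theorem \ref{thm:hom} identifies the $\Gamma$-limit when $\beta_nq_n^2\to b<\infty$ and the bin length times $q_n$ tends to $h<\infty$. The limit is deterministic and given by a cell formula. Together, the two theorems cover all $(b,h)\in[0,\infty]^2$ for equidistant bins. For non-equidistant bins of length comparable to $1/q_n$ that violate \eqref{eq:star}, we do not compute the limit.

\item Section \ref{sec:min} treats minimizers. For ground truths supported in the interior of $D$, condition \eqref{eq:star} is equivalent to convergence of the reconstructions to $\rho^\dagger$. If $\beta_nq_n^2\simeq1$ and $N_n^*\gtrsim q_n$, no ground truth at all is recovered, because the total mass is underestimated. If $\beta_nq_n^2\to0$, exceptional ground truths can be recovered, so a restriction such as the one on the support is needed.
\end{itemize}

\subsection{Preliminaries and notation}
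Results of \cite{MW} are quoted with the numbering of the arXiv version. The field of view $D\subset\R^3$ is compact and convex, has diameter $d$, and contains $0$ in its interior. It lies in a compact convex set $\mathcal D$ with smooth boundary, at distance at least $\delta>0$ from $\partial\mathcal D$. We put $Y=\partial\mathcal D\times\partial\mathcal D$ and equip $Y$ with $\sigma=\mathcal H^2\otimes\mathcal H^2$.

We write $\|\cdot\|$ for the total variation norm, $\cP$ for the probability measures on $D$, and $\W_1,\W_2$ for the Wasserstein distances. The set $\cM_1$ of all $\mu=\mathrm dt\otimes\mu_t$ on $[0,T]\times D$ with $\mu_t\in\cP$ is convex, and it is compact and metrizable in the weak-* topology. The cone $\cM_c=\{m\mu\mid m\ge0,\ \mu\in\cM_1\}$ is weakly-* closed. All functionals equal $+\infty$ outside $\cM_c\setminus\{0\}$, and $\Gamma$-convergence refers to weak-* convergent sequences.

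The ground truth $\rho^\dagger=m^\dagger\mu^\dagger$, with $m^\dagger>0$ and $\mu^\dagger\in\cM_1$, is arbitrary. We abbreviate $\lambda=A\rho^\dagger=\mathrm dt\otimes\lambda_t$. The measures $\lambda_t$ on $Y$ have $\sigma$-densities between two positive constants (see Section \ref{sec:forward}). A \emph{step function} is constant on each interval of a finite partition of $[0,T]$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{assumption}[Setting]\label{ass}
The following holds throughout.
\begin{enumerate}[label=(\roman*)]
\item $q_n\to\infty$, $0<\beta_n\to0$, and $0<u_n\to u>0$.
\item The time bins partition $[0,T]$ into $N_n$ intervals of positive length, and their maximal length tends to zero. Alternatively there is no binning, and then every time counts as a bin endpoint.
\item The detectors form finite Borel partitions of $\partial\mathcal D$ into sets of positive area. Either they do not depend on $n$, or their maximal diameter tends to zero. As in \cite{MW}, these cases are called (B) and (D).
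\item $E_n$ is a PPP on $[0,T]\times Y$ with intensity $q_n\lambda$, in one of the two settings of \cite{MW}:
\begin{enumerate}[label=(\alph*)]
\item the joint law of the $E_n$ is arbitrary and $\log n\in o(q_n)$;
\item $E_n=E^{(q_n)}$, where $E^{(q)}$ is the projection of the part $\{r\le q\}$ of a single PPP on $[0,T]\times Y\times[0,\infty)$ with intensity $\lambda\otimes\mathrm dr$.
\end{enumerate}
\end{enumerate}
\end{assumption}
Almost surely no event falls on an endpoint of a finite partition fixed in advance, so conventions about endpoints play no role.

\section{Poisson point processes}\label{sec:ppp}

We need two facts about $E_n$ on the time scale $1/q_n$. The first describes its typical behaviour and the second its rare events. For background on PPPs see \cite{LP}.

Let $L>0$. A \emph{configuration} $\Pi$ is a finite sum of Dirac measures on $[0,L)\times Y$. For a finite measure $\alpha$ on $Y$, let $\bm\Pi_L^\alpha$ be a PPP on $[0,L)\times Y$ with intensity $\mathrm ds\otimes\alpha$. A measurable real function $H$ of configurations is \emph{admissible} if adding a point changes it by at most a constant $C_H$. Two PPPs $\bm\Pi,\bm\Pi'$ with intensities $\gamma,\gamma'$ can be realized with a common part of intensity $\gamma\wedge\gamma'$. Hence
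\begin{equation}\label{eq:coupling}
|\E H(\bm\Pi)-\E H(\bm\Pi')|\le C_H\|\gamma-\gamma'\|.
\end{equation}

Let $\ell_n=a/j_n$, with fixed $a>0$ and integers $j_n$, satisfy $q_n\ell_n\to L$. Unless stated otherwise we take $\ell_n=T/\lceil Tq_n/L\rceil$. The \emph{blocks} are the intervals $I_n^i=[t_n^i,t_n^i+\ell_n)$ with $t_n^i=(i-1)\ell_n\in[0,T)$. We set $\lambda_t=0$ for $t>T$. Let $\Pi_n^i$ be the restriction of $E_n$ to $I_n^i\times Y$, with $I_n^i$ mapped affinely onto $[0,L)$.

\begin{lemma}[Law of large numbers for blocks]\label{lem:lln}
Let $t\mapsto H(t,\cdot)$ be a step function whose values are admissible. Then almost surely
\[
\ell_n\sum_iH(t_n^i,\Pi_n^i)\longrightarrow\int_0^T\E H(t,\bm\Pi_L^{\lambda_t})\dd t .
\]
In particular $\|E_n\|/q_n\to\|\lambda\|$ almost surely.
\end{lemma}
\begin{proof}
The process $\Pi_n^i$ has intensity $\frac{q_n\ell_n}L\,\mathrm ds\otimes\lambda_{t_n^i+s\ell_n/L}$. By \eqref{eq:coupling}, the expectation of the left-hand side differs from the right-hand side by at most
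\[
C|q_n\ell_n-L|+C\sup_{|r|\le\ell_n}\int_0^T\|\lambda_{t+r}-\lambda_t\|\dd t+C\ell_n,
\]
where $\lambda_t=0$ also for $t<0$. The last term accounts for the blocks containing $T$ or a jump of $H$. This bound tends to zero because translations are continuous in $L^1$.

The $\simeq q_n$ summands are independent and bounded by $C(1+\|\Pi_n^i\|)$, so they have uniformly bounded exponential moments. By Bernstein's inequality, the left-hand side deviates from its mean by more than $\eps$ with probability at most $2e^{-c(\eps)q_n}$. In setting (a) this is summable, and the Borel--Cantelli lemma applies.

In setting (b), apply the result just proved to the sequence indexed by $j\in\N$ with intensity parameters $\tilde q_j=Lj/a$ and block lengths $a/j$. We have $\tilde q_{j_n}/q_n\to1$. Moreover $E^{(q)}$ increases with $q$, and $\|E^{(q)}\|/q\to\|\lambda\|$ almost surely by the strong law for the Poisson process. Thus $E^{(q_n)}$ and $E^{(\tilde q_{j_n})}$ differ in $o(q_n)$ points, which changes the left-hand side by $o(1)$.
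\end{proof}

A \emph{window} is an interval $W=[t_0,t_3)$ together with its \emph{core} $[t_1,t_2)$, where $t_0<t_1<t_2<t_3$ are bin endpoints with mutual distances at least $1/q_n$. For $R\in\N$ and $Y_0\subset Y$, the window is an \emph{$(R,Y_0)$-burst} if it contains exactly $R$ events and all of them lie in $[t_1,t_2)\times Y_0$.

\begin{lemma}[Bursts]\label{lem:burst}
Suppose that $N_n^*\gtrsim q_n$ along a subsequence. Then there are a constant $K$, a further subsequence, and families $\cW_n$ of at least $q_n/K$ disjoint windows of length at most $K/q_n$, all deterministic, with the following properties. For each $R$ and each $Y_0$ with $\sigma(Y_0)>0$ there is $\pi=\pi(R,Y_0)>0$ such that along the further subsequence:
\begin{enumerate}[label=(\roman*)]
\item For deterministic $\cW_n'\subset\cW_n$, almost surely at least $\pi\,\#\cW_n'-o(q_n)$ members of $\cW_n'$ are $(R,Y_0)$-bursts.
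\item Group $\cW_n$ into consecutive pairs and let $\sigma(Y_1)>0$. Almost surely, for large $n$, at least $cq_n$ pairs consist of an $(R,Y_0)$-burst followed by an $(R,Y_1)$-burst.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_n^*\ge\eps q_n$, and thin out the subsequence so that $\sum1/q_n<\infty$. Take $N_n^*$ separated endpoints $t_0<t_1<\dots$ and form the windows $[t_{3j},t_{3j+3})$. For large $n$ there are at least $\eps q_n/4$ of them, and at most $\eps q_n/8$ are longer than $8T/(\eps q_n)$. Let $\cW_n$ consist of the others.

Such a window $W$ is an $(R,Y_0)$-burst with probability
\[
e^{-q_n\lambda(W\times Y)}\frac{(q_n\lambda(\text{core}\times Y_0))^R}{R!}\ge e^{-CK}\frac{(c\,\sigma(Y_0))^R}{R!}=:\pi .
\]
Disjoint windows are independent, so the counts in (i) and (ii) have variance at most $Tq_n$. Both claims follow from Chebyshev's inequality and the Borel--Cantelli lemma.
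\end{proof}

\section{Benamou--Brenier regularization}\label{sec:bb}

The functional $S$ is convex, positively one-homogeneous and weakly-* lower semicontinuous, and it is finite only on $\cM_c$ \cite[Rem.\,3.1, Lem.\,3.2]{MW}. By a \emph{curve} we mean an absolutely continuous map from an interval $I$ to $(\cP,\W_2)$ whose metric speed satisfies $S_I(\mu):=\int_I|\dot\mu_t|^2\dd t<\infty$. An element $\mu\in\cM_1$ has finite energy exactly if it is represented by a curve, and then $S(\mu)=S_{[0,T]}(\mu)$ \cite[Thm.\,5.14]{Santambrogio}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:length}
\text{the length of $\mu$ on $I$, in $\W_2$ and hence in $\W_1$, is at most }\sqrt{|I|\,S_I(\mu)} .
\end{equation}
Since $D$ is convex, any two elements of $\cP$ are joined in time $\tau$ by a geodesic of energy at most $d^2/\tau$.

Let $\bar\mu_t$ be the average of $\mu$ over the bin of level $n$ that contains $t$. Without binning, $\bar\mu_t=\mu_t$. The next estimate is the source of the exponent in \eqref{eq:star}. It controls the sum of the oscillations over all blocks, whereas \cite{MW} bounds the largest oscillation through H\"older continuity.

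\begin{lemma}[Oscillation on blocks]\label{lem:osc}
Let $\ell_n\ge1/q_n$, let $\mu$ be a curve on $[0,T]$, and let $o^i$ be the $\W_1$-diameter of $\{\bar\mu_t\mid t\in I_n^i\}$. Then
\[
\sum_io^i\le2\min\big\{dN_n^*,\sqrt{TS(\mu)}\big\}.
\]
\end{lemma}
\begin{proof}
We have $o^i\le d$, and $o^i=0$ unless $I_n^i$ contains a bin endpoint. Endpoints taken from different blocks of the same parity are at least $1/q_n$ apart. So at most $2N_n^*$ blocks contain one.

By convexity of $\W_1$, the averages of $\mu$ over two adjacent bins are no further apart than the length of $\mu$ on their union. The total variation of $\bar\mu$ is therefore at most twice the length of $\mu$, and \eqref{eq:length} gives the second bound.
\end{proof}

Given a curve $\mu$, a window $W=[t_0,t_3)$ and $x\in D$, the \emph{excursion to $x$ in $W$} is the following modification $\tilde\mu$ of $\mu$. It equals $\mu$ outside $W$, equals $\delta_x$ on the core, and is a geodesic on each of the two remaining parts of $W$. It satisfies
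\begin{equation}\label{eq:excursion}
S_W(\tilde\mu)\le2d^2q_n .
\end{equation}
Windows and cores are unions of bins. Thus the bin averages are unchanged outside $W$ and equal $\delta_x$ on the core.

\section{PET forward operator}\label{sec:forward}

Let $p^{\mathrm s},p^{\mathrm d}>0$ be the probabilities of scattered and of direct detection, and put $p=p^{\mathrm s}+p^{\mathrm d}$. The positron range kernel $G$ is a Lipschitz probability density on $\R^3$ that vanishes outside $B_{\delta/2}(0)$. For $y\in Y$, let $l(y)$ be the line through the two points of $y$. By \cite[Lem.\,4.2]{MW}, the weighted forward operator $A^u$ maps a measure $\nu$ on $D$ to the measure with $\sigma$-density $\int k^u(x,\cdot)\dd\nu(x)$, where
\begin{equation}\label{eq:kernel}
k^u(x,y)=\frac{up^{\mathrm s}}{\sigma(Y)}+p^{\mathrm d}g(y)\int_{l(y)}G(z-x)\dd\mathcal H^1(z).
\end{equation}
The factor $g$ is bounded, and it is continuous and positive where $l(y)$ meets the interior of $\mathcal D$. The last term in \eqref{eq:kernel} vanishes near the diagonal of $Y$. So $k^u$ is continuous and positive on $D\times Y$, and Lipschitz in $x$ uniformly in $y$. The operator $A=A^1$ acts on each time slice, satisfies $\|A\nu\|=p\|\nu\|$ for $\nu\ge0$, and is injective on nonnegative measures \cite[Lem.\,5.11]{MW}.

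Let $k_n(x,y)$ be the average of $k^{u_n}(x,\cdot)$ over the detector pair containing $y$. Then $k_n\to k$ uniformly. In case (D) the limit is $k=k^u$, and in case (B) it is the detector average of $k^u$. Writing $k\nu(y)=\int k(x,y)\dd\nu(x)$, the operators in \eqref{eq:En} and \eqref{eq:Einf} are
\[
B_n^{u_n}(m\mu)(t,y)=m\,k_n\bar\mu_t(y),\qquad B^u_\infty(m\mu)(t,y)=m\,k\mu_t(y).
\]
Uniformly in $\nu,\nu'\in\cP$ and $y\in Y$ we have
\begin{equation}\label{eq:k}
|\log k\nu(y)|\le C,\qquad|\log k\nu(y)-\log k\nu'(y)|\le C\W_1(\nu,\nu'),\qquad\log k_n\nu(y)\to\log k\nu(y).
\end{equation}
The first two bounds also hold for $k_n$.

A \emph{cap} is a nonempty set $U=\{x\in D\mid x\cdot e>a\}$ with $e\in S^2$ and $a\in\R$.

\begin{lemma}[Lines that see only a cap]\label{lem:cap}
In case (D), for every cap $U$ there are $x_U\in D$, a nonempty open set $Y_U\subset Y$, and $\kappa>0$ such that for large $n$
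\[
\log k_n(x_U,y)\ge\log k_n\nu(y)+\kappa\qquad\text{whenever }y\in Y_U,\ \nu\in\cP,\ \nu(U)\le\tfrac34 .
\]
The same inequality holds for $k$.
\end{lemma}
\begin{proof}
Let $x_0\in U$ and $\omega=\sup\{w\cdot e\mid G(w)>0\}$. Choose $w_0$ with $G(w_0)>0$ and $(x_0+w_0)\cdot e-\omega>a$. Let $l(y_0)$ be a line through $x_0+w_0$ orthogonal to $e$. Then the integral in \eqref{eq:kernel} is positive at $(x_0,y_0)$.

If the integral is positive at $(x,y_0)$, then $G(z-x)>0$ for some $z\in l(y_0)$, and so $x\cdot e\ge z\cdot e-\omega>a$. Hence $k(\cdot,y_0)$ equals $c_{\mathrm s}=up^{\mathrm s}/\sigma(Y)$ outside $U$, while its maximum $k(x_U,y_0)$ exceeds $c_{\mathrm s}$. For $\nu(U)\le\frac34$ this gives
\[
k\nu(y_0)\le\tfrac34k(x_U,y_0)+\tfrac14c_{\mathrm s}<k(x_U,y_0).
\]
The claim follows from the uniform continuity of $k$ and the uniform convergence $k_n\to k$.
\end{proof}

\section{$\Gamma$-convergence}\label{sec:gamma}

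We first separate the mass from its distribution. For $m>0$ and $\mu\in\cM_1$,
\begin{equation}\label{eq:split}
\cE_n(m\mu)=pTm-\frac{\|E_n\|}{q_n}\log m+F_n^m(\mu),\qquad
F_n^m(\mu)=m\beta_nS(\mu)-\frac1{q_n}\int\log k_n\bar\mu_t(y)\dd E_n(t,y).
\end{equation}
The functional $F_n^m$ is convex, and \eqref{eq:k} gives
\begin{equation}\label{eq:coercive}
\cE_n(m\mu)\ge pTm-\frac{\|E_n\|}{q_n}(\log m+C)+m\beta_nS(\mu).
\end{equation}
For a continuous or step function $\varphi\colon[0,T]\to C(D)$ we define
\[
V_n^m(\varphi)=\inf_{\mu\in\cM_1}\Big\{F_n^m(\mu)+\int_0^T\pair{\varphi_t}{\mu_t}\dd t\Big\}.
\]
The next lemma is an instance of the classical duality between $\Gamma$-convergence of convex functionals and convergence of their conjugates (cf.\ \cite{Attouch}). It makes explicit recovery sequences unnecessary.

\begin{lemma}[Reduction to minimal values]\label{lem:reduction}
Let $\psi^m(\varphi,\alpha)$ be continuous in $m>0$, $1$-Lipschitz in $\varphi\in C(D)$, norm-continuous in the finite measure $\alpha\ge0$ on $Y$, and bounded in modulus by $C\|\alpha\|+\|\varphi\|_\infty$. Suppose that for every $m>0$ and every step function $\varphi$, almost surely
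\begin{equation}\label{eq:V}
V_n^m(\varphi)\to\int_0^T\psi^m(\varphi_t,\lambda_t)\dd t .
\end{equation}
Then almost surely $\cE_n$ $\Gamma$-converges to
\[
m\mu\mapsto pTm-\|\lambda\|\log m+F^m(\mu),\qquad
F^m(\mu)=\int_0^T\sup_{\varphi\in C(D)}\big[\psi^m(\varphi,\lambda_t)-\pair\varphi{\mu_t}\big]\dd t .
\]
\end{lemma}
\begin{proof}
The value $V_n^m(\varphi)$ is nondecreasing in $m$ and $T$-Lipschitz in $\varphi$. We use \eqref{eq:V} for rational $m$ and for a countable family of step functions whose uniform closure contains all continuous $\varphi$. Then, on one event of probability one, \eqref{eq:V} holds for all $m$ and all continuous $\varphi$, and $\|E_n\|/q_n\to\|\lambda\|$. We work on this event.

Fix $m$. Since $\cM_1$ is compact and metrizable, every subsequence of $(F_n^m)$ has a $\Gamma$-convergent subsequence. Its limit $F$ is convex and lower semicontinuous, and the infima converge, also after adding a continuous function \cite[Chs.\,6--8, 11]{DalMaso}. Hence $\min_\mu\{F(\mu)+\int\pair{\varphi_t}{\mu_t}\dd t\}$ equals the right-hand side of \eqref{eq:V}. The Fenchel--Moreau theorem yields
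\[
F(\mu)=\sup_{\varphi\text{ continuous}}\int_0^T\big[\psi^m(\varphi_t,\lambda_t)-\pair{\varphi_t}{\mu_t}\big]\dd t\le F^m(\mu).
\]
For the reverse inequality, take a dense sequence in $C(D)$ and let $\varphi_t$ maximize the bracket among its first $J$ members. This simple function is an $L^1$-limit of continuous ones, so the resulting integral is at most $F(\mu)$. Monotone convergence as $J\to\infty$ gives $F=F^m$. Thus the whole sequence $F_n^m$ $\Gamma$-converges to $F^m$.

By \eqref{eq:split}, a recovery sequence $\mu_n$ for $F^m(\mu)$ gives the recovery sequence $m\mu_n$ for $m\mu$. For the liminf inequality, let $m_n\mu_n$ converge weakly-* with bounded energy. By \eqref{eq:coercive}, $m_n\to m>0$ and $\beta_nS(\mu_n)$ is bounded. Therefore $F_n^{m_n}(\mu_n)-F_n^m(\mu_n)\to0$, and the liminf inequality for $F_n^m$ finishes the proof.
\end{proof}

We say that the detectors are \emph{informative} if $k(\cdot,y)$ is nonconstant for all $y$ in a set of positive $\sigma$-measure. In case (D) this is automatic by Lemma \ref{lem:cap}. In case (B) it only excludes scanners without any spatial resolution.

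\begin{theorem}[Sharp threshold for $\Gamma$-convergence]\label{thm:threshold}
Let Assumption \ref{ass} hold, and let $0\ne\rho^\dagger\in\cM_c$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:star} holds, then almost surely $\cE_n$ $\Gamma$-converges to $\cE_\infty$.
\item If \eqref{eq:star} fails and the detectors are informative, then almost surely $\cE_n$ does not $\Gamma$-converge to $\cE_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{MW}]
For monotone $\beta_n$, each alternative in \eqref{eq:old} implies \eqref{eq:star}, since $N_n^*\le N_n+1$. Without binning, \eqref{eq:star} reads $\beta_nq_n^2\to\infty$. For time bins independent of $n$, \cite{MW} needs no condition, so we do not treat that case.
\end{remark}

\begin{proof}
Put $F_\infty(\mu)=-\int\log k\mu_t(y)\dd\lambda(t,y)$, so that $\cE_\infty(m\mu)=pTm-\|\lambda\|\log m+F_\infty(\mu)$. Define
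\[
\psi_\infty(\varphi,\alpha)=\min_{\nu\in\cP}\Big\{-\int\log k\nu\dd\alpha+\pair\varphi\nu\Big\}.
\]
By the Fenchel--Moreau theorem, $\sup_\varphi[\psi_\infty(\varphi,\alpha)-\pair\varphi\nu]=-\int\log k\nu\dd\alpha$. For (a) it therefore suffices to prove \eqref{eq:V} with $\psi^m=\psi_\infty$. Fix $m$ and a step function $\varphi$.

\paragraph{Step 1: Upper bound.}
For each fixed curve $\mu$, almost surely
\begin{equation}\label{eq:pointwise}
F_n^m(\mu)\to F_\infty(\mu).
\end{equation}
Indeed, $\beta_nS(\mu)\to0$ and $k_n\bar\mu_t\to k\mu_t$ uniformly. Moreover, $\mu$ is a uniform limit of step functions $\mu'$, and Lemma \ref{lem:lln} applies to $H(t,\Pi)=\int\log k\mu'_t(y)\dd\Pi(s,y)$. This argument does not use \eqref{eq:star}.

The minimum in $\psi_\infty(\varphi_t,\lambda_t)$ is attained up to $\eps$ by a measurable map $t\mapsto\nu_t$ with values in a finite net of $\cP$. This map is a limit in measure of step functions, and hence of curves, since jumps can be replaced by short geodesics. Applying \eqref{eq:pointwise} to countably many such curves gives
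\[
\limsup_nV_n^m(\varphi)\le\int_0^T\psi_\infty(\varphi_t,\lambda_t)\dd t .
\]

\paragraph{Step 2: Lower bound under \eqref{eq:star}.}
Let $\mu_n$ attain $V_n^m(\varphi)$ up to $1/n$. By Step 1 and \eqref{eq:k}, $\beta_nS(\mu_n)$ is bounded. Fix an integer $L\ge2$, and let $o_n^i$ be the oscillations of $\bar\mu_n$ on the blocks. Lemma \ref{lem:osc} and \eqref{eq:star} give
\begin{equation}\label{eq:oscsmall}
\ell_n\sum_io_n^i\le\frac{CL}{q_n}\min\{N_n^*,\beta_n^{-1/2}\}\to0 .
\end{equation}
Consider the admissible function
\[
H(t,\Pi)=\min_{\nu\in\cP}\Big\{-\int\log k\nu(y)\dd\Pi(s,y)+L\pair{\varphi_t}\nu\Big\}.
\]
In the energy of $\mu_n$ we drop the regularizer and replace $k_n$ by $k$ and $1/q_n$ by $\ell_n/L$. We also replace $\pair{\varphi_t}{\mu_{n,t}}$ by $\pair{\varphi_{t_n^i}}{\bar\mu_{n,t}}$ on $I_n^i$. The replacements cost $o(1)$; for the last one, only bins and blocks containing a jump of $\varphi$ contribute. Testing $H$ with the average of $\bar\mu_n$ over $I_n^i$ and using \eqref{eq:k}, we obtain
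\[
V_n^m(\varphi)\ge\frac{\ell_n}L\sum_i\Big[H(t_n^i,\Pi_n^i)-Co_n^i\|\Pi_n^i\|\Big]-o(1).
\]
For every $R\in\N$ we have $o_n^i\|\Pi_n^i\|\le Ro_n^i+d(\|\Pi_n^i\|-R)_+$. We apply \eqref{eq:oscsmall} and Lemma \ref{lem:lln}, and then let $R\to\infty$. This gives
\[
\liminf_nV_n^m(\varphi)\ge\int_0^T\frac1L\E H(t,\bm\Pi_L^{\lambda_t})\dd t .
\]
The integrand differs from $\psi_\infty(\varphi_t,\lambda_t)$ by at most
\[
\E\sup_{\nu\in\cP}\Big|\frac1L\int\log k\nu\dd\bm\Pi_L^{\lambda_t}-\int\log k\nu\dd\lambda_t\Big| .
\]
For a single $\nu$, the expression inside has mean zero and variance at most $C/L$. By \eqref{eq:k}, the family $\{\log k\nu\mid\nu\in\cP\}$ has finite $\eps$-nets in the supremum norm. So the expectation tends to zero as $L\to\infty$, uniformly in $t$. This proves (a).

\paragraph{Step 3: Necessity.}
If \eqref{eq:star} fails, then $N_n^*\gtrsim q_n$ and $\beta_nq_n^2\le C$ along a subsequence. We pass to the further subsequence of Lemma \ref{lem:burst}. The detectors are informative and $D$ is separable, so there are $x_0,x_1\in D$, $\kappa>0$ and $Y_0\subset Y$ with $\sigma(Y_0)>0$ such that for large $n$
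\[
\log k_n(x_1,y)\ge\log k_n(x_0,y)+\kappa\qquad\text{for all }y\in Y_0 .
\]
Let $\mu^0$ be the constant curve $\delta_{x_0}$, and let $\varphi(x)=\Lambda|x-x_0|$. Then $\pair\varphi\nu=\Lambda\W_1(\nu,\delta_{x_0})$. By \eqref{eq:k} we can fix $\Lambda$ so large that
\begin{equation}\label{eq:penalty}
F_\infty(\mu)+\int_0^T\pair\varphi{\mu_t}\dd t\ge F_\infty(\mu^0)\qquad\text{for all }\mu\in\cM_1 .
\end{equation}
Let $\mu_n$ arise from $\mu^0$ by an excursion to $x_1$ in every $(R,Y_0)$-burst of $\cW_n$. By \eqref{eq:excursion}, each excursion changes $F_n^1+\int\pair\varphi\cdot\dd t$ by at most
\[
\frac1{q_n}\big(2d^2\beta_nq_n^2+\Lambda dK-\kappa R\big).
\]
Fix $R$ so that this is at most $-1/q_n$. Lemma \ref{lem:burst}(i) and \eqref{eq:pointwise} show that almost surely
\[
\limsup_n\Big[F_n^1(\mu_n)+\int_0^T\pair\varphi{\mu_{n,t}}\dd t\Big]\le F_\infty(\mu^0)-\frac\pi K .
\]
A subsequence of $(\mu_n)$ converges to some $\mu\in\cM_1$. By \eqref{eq:penalty}, $\limsup_n\cE_n(\mu_n)\le\cE_\infty(\mu)-\pi/K$ along it. Hence the liminf inequality fails at $\mu$.
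\end{proof}

We now identify the limit at and below the threshold. Fix $b,h\in[0,\infty)$. Let $L\in h\N$ if $h>0$, and $L\in\N$ if $h=0$. For a curve $\mu$ on $[0,L]$, let $\mu^h_s$ be its average over the interval $[jh,(j+1)h)$ containing $s$, and let $\mu^h_s=\mu_s$ if $h=0$. For $\varphi\in C(D)$ the \emph{cell problem} is
\begin{equation}\label{eq:cell}
v_L(\varphi,\Pi)=\inf_\mu\Big\{bS_{[0,L]}(\mu)-\int\log k\mu_s^h(y)\dd\Pi(s,y)+\int_0^L\pair\varphi{\mu_s}\dd s\Big\},
\end{equation}
where the infimum runs over all curves on $[0,L]$.

The sublevel sets of $S_{[0,L]}$ are separable under uniform convergence. So countably many curves suffice in \eqref{eq:cell}, and $v_L$ is measurable in $\Pi$. By \eqref{eq:k} it is admissible, with a constant independent of $L$, and $|v_L|\le C\|\Pi\|+L\|\varphi\|_\infty$. Restricting curves to subintervals shows that $L\mapsto\E v_L(\varphi,\bm\Pi_L^\alpha)$ is superadditive. By Fekete's lemma we may define
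\begin{equation}\label{eq:Phi}
\psi_{b,h}(\varphi,\alpha)=\lim_{L\to\infty}\frac1L\E v_L(\varphi,\bm\Pi_L^\alpha),\qquad
\Phi_{b,h}(\nu,\alpha)=\sup_{\varphi\in C(D)}\big[\psi_{b,h}(\varphi,\alpha)-\pair\varphi\nu\big].
\end{equation}
The function $\psi_{b,h}$ is $1$-Lipschitz in $\varphi$, Lipschitz in $\alpha$ by \eqref{eq:coupling}, and concave in $b$. In particular, $m\mapsto\psi_{mb,h}$ is continuous on $(0,\infty)$.

\begin{theorem}[$\Gamma$-limit at and below the threshold]\label{thm:hom}
Let Assumption \ref{ass} hold and let $\beta_nq_n^2\to b\in[0,\infty)$. Suppose that either
\begin{itemize}
\item the bins are equidistant and $q_nT/N_n\to h\in(0,\infty)$, or
\item $h=0$, and the maximal bin length is in $o(1/q_n)$ or there is no binning.
\end{itemize}
Then almost surely $\cE_n$ $\Gamma$-converges to
\[
\cE_{b,h}(m\mu)=pTm-\|A\rho^\dagger\|\log m+\int_0^T\Phi_{mb,h}(\mu_t,A\rho_t^\dagger)\dd t,\qquad m>0,\ \mu\in\cM_1 .
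\]
\end{theorem}

\begin{remark}[Explicit cases]\label{rem:explicit}
For $b=0$, motion is free. If also $h=0$ and the event times are distinct, a curve can rest at a minimizer of $\varphi$ except for brief visits to a maximizer of $k(\cdot,y)$ at each event. Thus
\begin{equation}\label{eq:v00}
v_L(\varphi,\Pi)=-\int\log\max_xk(x,y)\dd\Pi+L\min\varphi,\qquad
\Phi_{0,0}(\nu,\alpha)=-\int\log\max_xk(x,y)\dd\alpha(y).
\end{equation}
So $\cE_{0,0}$ depends only on the total mass. If $b=0<h$, the bins decouple and
\[
\psi_{0,h}(\varphi,\alpha)=\frac1h\,\E\min_{\nu\in\cP}\Big\{-\int\log k\nu\dd\bm\Pi_h^\alpha+h\pair\varphi\nu\Big\}.
\]
In general, \eqref{eq:v00} is a lower bound and constant curves give an upper bound, so $\cE_{0,0}\le\cE_{b,h}\le\cE_\infty$. By Theorem \ref{thm:threshold}(b), $\cE_{b,h}\ne\cE_\infty$ for informative detectors.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
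Fix $m>0$ and a step function $\varphi$. By Lemma \ref{lem:reduction} it suffices to prove \eqref{eq:V} with $\psi^m=\psi_{mb,h}$. In this proof, $v_L$ denotes \eqref{eq:cell} with $b'=mb$ in place of $b$. The constants $C$ do not depend on $L$ or $\eps$.

\paragraph{Step 1: Rescaling.}
If $h>0$, take $\ell_n=(L/h)T/N_n$. Then each block consists of $L/h$ bins, which are mapped onto the intervals $[jh,(j+1)h)$. If the last block extends beyond $T$, we extend the bins, the curves and $\varphi$ to it. If $h=0$, take the default $\ell_n$. Then the lengths of the rescaled bins tend to zero.

We replace $k_n$ by $k$, $1/q_n$ by $\ell_n/L$, and $\varphi_t$ by $\varphi^i:=\varphi_{t_n^i}$ on $I_n^i$. These changes alter $V_n^m(\varphi)$ by $o(1)$. If $\mu^i$ denotes the rescaled restriction of $\mu$ to $I_n^i$, the energy to be minimized becomes
\begin{equation}\label{eq:blocks}
\frac{\ell_n}L\sum_i\Big[b_nS_{[0,L]}(\mu^i)-\int\log k\bar\mu_{t_n^i+s\ell_n/L}(y)\dd\Pi_n^i(s,y)+\int_0^L\pair{\varphi^i}{\mu^i_s}\dd s\Big],
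\end{equation}
where $b_n=m\beta_n(L/\ell_n)^2\to b'$.

\paragraph{Step 2: Envelopes of the cell problem.}
For $\eps\in(0,1)$ define $v^\pm_\eps$ like $v_L$, with $(b'\pm\eps)_+$ in place of $b'$. If $h=0$, we also replace $k\mu_s(y)$ by the minimum (for $v^+_\eps$) or the maximum (for $v^-_\eps$) of $k\mu_r(y)$ over $r\in[0,L]$ with $|r-s|\le\eps$. These functions are admissible, obey the same bound as $v_L$, and satisfy $v_\eps^-\le v_L\le v_\eps^+$. We claim that
\begin{equation}\label{eq:envelope}
v_\eps^\pm(\varphi^i,\Pi)\to v_L(\varphi^i,\Pi)\quad\text{as }\eps\to0,\text{ if the times in $\Pi$ are distinct.}
\end{equation}
For $v^+_\eps$ this holds because the energy of each fixed curve converges. For $v^-_\eps$ there are three cases. If $b'>0$ and $\eps\le b'/2$, almost optimal curves have $S_{[0,L]}$ bounded independently of $\eps$, so \eqref{eq:length} and \eqref{eq:k} give $v_L-v^-_\eps=O(\sqrt\eps)$. If $b'=0<h$, then $v^-_\eps=v_L$ by definition. If $b'=h=0$, the explicit value in \eqref{eq:v00} is also a lower bound for $v^-_\eps$.

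\paragraph{Step 3: Cutting and gluing.}
Let $M(\Pi)$ be the number of points of $\Pi$ whose time is within $h+2$ of $0$ or $L$. It is admissible, and $\E M(\bm\Pi_L^{\lambda_t})\le C$. Let $n$ be so large that $|b_n-b'|\le\eps$ and, if $h=0$, the rescaled bins are shorter than $\eps$.

The bin of any point not counted by $M$ lies inside its block. Hence, for every curve, the $i$th bracket in \eqref{eq:blocks} is at least $v^-_\eps(\varphi^i,\Pi_n^i)-CM(\Pi_n^i)$.

Conversely, choose on each block a curve that attains $v^+_\eps(\varphi^i,\Pi_n^i)$ up to $1$. On $[L-1,L]$, replace it by a geodesic ending at the initial value of the next curve. The result is a single curve. The replacement adds at most $b_nd^2$ to the first term of the bracket and at most $C$ to the third. In the second term it only affects points counted by $M$. So the $i$th bracket is at most $v^+_\eps(\varphi^i,\Pi_n^i)+C(1+M(\Pi_n^i))$.

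Lemma \ref{lem:lln} now gives, almost surely,
\[
\int_0^T\frac{\E v^-_\eps(\varphi_t,\bm\Pi_L^{\lambda_t})}L\dd t-\frac CL\le\liminf_nV_n^m(\varphi)\le\limsup_nV_n^m(\varphi)\le\int_0^T\frac{\E v^+_\eps(\varphi_t,\bm\Pi_L^{\lambda_t})}L\dd t+\frac CL .
\]
Let $\eps\to0$ and then $L\to\infty$ along sequences. By \eqref{eq:envelope}, \eqref{eq:Phi} and dominated convergence, both outer expressions tend to $\int_0^T\psi_{b',h}(\varphi_t,\lambda_t)\dd t$.
\end{proof}

\section{Convergence of minimizers}\label{sec:min}

Failure of $\Gamma$-convergence to $\cE_\infty$ does not by itself exclude convergence of the minimizers to $\rho^\dagger$. We settle this question in case (D).

Minimizers exist whenever $E_n\neq0$, by \eqref{eq:coercive}, \eqref{eq:length} and the Arzel\`a--Ascoli theorem. Let $\rho_n=m_n\mu_n$ be any sequence of minimizers. Comparison with a constant curve and \eqref{eq:coercive} show that almost surely $m_n$ eventually stays in a compact subset of $(0,\infty)$. Hence $(\rho_n)$ is relatively compact, and its limit points minimize the $\Gamma$-limit whenever that exists. Moreover, $\mu_n$ minimizes $F_n^{m_n}$, and optimality of $m_n$ in \eqref{eq:split} gives
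\begin{equation}\label{eq:mass}
m_n=\frac{\|E_n\|/q_n}{pT+\beta_nS(\mu_n)},\qquad\text{where }\|E_n\|/q_n\to pTm^\dagger .
\end{equation}

\begin{theorem}[Sharp threshold for convergence to the ground truth]\label{thm:min}
Consider case (D) with $u=1$. The following statements hold almost surely, for every sequence of minimizers.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:star} holds, then $\rho_n\to\rho^\dagger$ weakly-*.
\item If $N_n^*\gtrsim q_n$ and $\beta_nq_n^2\simeq1$ along a subsequence, then $\liminf_n\|\rho_n\|<\|\rho^\dagger\|$.
\item If $N_n^*\gtrsim q_n$ and $\beta_nq_n^2\to0$ along a subsequence, then $(\rho_n)$ has a limit point $\rho$ such that the convex hull of $\supp\rho_t$ is $D$ for all $t$ in a set of positive measure.
\end{enumerate}
In particular, suppose that the convex hull of $\supp\rho_t^\dagger$ differs from $D$ for almost every $t$, as it does if $\supp\rho^\dagger_t$ lies in the interior of $D$. Then $\rho_n\to\rho^\dagger$ almost surely if \eqref{eq:star} holds, and with probability zero otherwise.
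\end{theorem}
\begin{proof}
If \eqref{eq:star} fails, the hypothesis of (b) or of (c) holds. So the last assertion follows from (a)--(c).

\paragraph{Proof of (a).}
The difference $\cE_\infty(\rho)-\cE_\infty(\rho^\dagger)$ is the Kullback--Leibler divergence of $A\rho^\dagger$ from $A\rho$. Since $A$ is injective, $\rho^\dagger$ is the only minimizer of $\cE_\infty$, as in \cite[Cor.\,5.12]{MW}. Now apply Theorem \ref{thm:threshold}(a).

\paragraph{Proof of (b).}
Pass to the subsequence of Lemma \ref{lem:burst}. By \eqref{eq:mass}, $m_n\le2m^\dagger$ for large $n$. Let $U$ be a cap, with $x_U,Y_U,\kappa$ from Lemma \ref{lem:cap}, and let $W\in\cW_n$ be an $(R,Y_U)$-burst. If $\mu_{n,t}(U)\le\frac34$ throughout the core, the same holds for the bin averages there. The excursion to $x_U$ in $W$ then changes $q_nF_n^{m_n}$ by at most
\[
4m^\dagger d^2\beta_nq_n^2-\kappa R .
\]
For a sufficiently large fixed $R$ this is negative, which contradicts minimality. So each such burst contains a time $t$ with $\mu_{n,t}(U)>\frac34$.

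We apply this to two caps $U^\pm=\{x\in D\mid\pm x\cdot e>a\}$ with small $a>0$ and a common $R$. If $\nu(U^+)>\frac34$ and $\nu'(U^-)>\frac34$, then $\W_1(\nu,\nu')\ge a$. By Lemma \ref{lem:burst}(ii), the curve $\mu_n$ therefore has length at least $cq_n$. Now \eqref{eq:length} gives $\beta_nS(\mu_n)\ge c\beta_nq_n^2$, which is bounded away from zero. By \eqref{eq:mass}, $\limsup_nm_n<m^\dagger$ along the subsequence.

\paragraph{Proof of (c).}
Pass to the subsequence of Lemma \ref{lem:burst}, and then to a deterministic subsequence along which $q_n^{-1}\sum_{W\in\cW_n}\delta_{\min W}$ converges weakly-* to a measure $\zeta$. We have $\|\zeta\|\ge1/K$. Also $\zeta\le\mathrm dt$, because the windows are disjoint and longer than $1/q_n$. Let $\rho=m\mu$ be any limit point of $(\rho_n)$ along this subsequence.

Let $\chi(x)=(x\cdot e-a)_+$ satisfy $c_0:=\frac12\max_D\chi>0$, and consider the cap $U=\{x\in D\mid\chi(x)>c_0\}$. Let $W\in\cW_n$ be a $(1,Y_U)$-burst with event $(t_*,y)$. Comparing $\mu_n$ with its excursion to a maximizer of $k_n(\cdot,y)$ gives
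\[
m_n\beta_nq_nS_W(\mu_n)+\Big[\log\max_xk_n(x,y)-\log k_n\bar\mu_{n,t_*}(y)\Big]\le2d^2m_n\beta_nq_n^2 .
\]
Both terms on the left are nonnegative. Hence $S_W(\mu_n)\le2d^2q_n$, and the bracket is smaller than $\kappa$ for large $n$. By Lemma \ref{lem:cap} there is a time $t$ in the core with $\mu_{n,t}(U)>\frac34$, so that $\pair\chi{\mu_{n,t}}\ge\frac34c_0$. By \eqref{eq:length}, $\pair\chi{\mu_{n,t'}}\ge\frac12c_0$ for $|t'-t|\le c/q_n$. Therefore
\[
\int_W\pair\chi{\mu_{n,t}}\dd t\ge\frac c{q_n}.
\]
We sum over the bursts contained in an interval $I\subset[0,T]$ with rational endpoints and use Lemma \ref{lem:burst}(i). In the limit, $\int_I\pair\chi{\mu_t}\dd t\ge c\pi\zeta(I)$ for all such $I$. Thus $\pair\chi{\mu_t}>0$ for $\zeta$-almost every $t$.

Let $(e,a)$ run through a countable dense set. For $\zeta$-almost every $t$, the set $\supp\mu_t$ then meets every open half-space that meets $D$. By the separation theorem its convex hull is $D$.
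\end{proof}

One might expect that no ground truth is recovered in the regime of (c) either. This is false. There the reconstruction is a distorted version of the ground truth, and the distortion can have a fixed point.

\begin{proposition}[An exceptional ground truth]\label{prop:exception}
Let $D$ be a ball. Let $G$ be radial, strictly decreasing in the radius on $[0,r]$, and zero beyond $r$. Consider case (D) without time binning and with $u_n=1$, $\beta_nq_n^2\to0$ and $\|k_n-k\|_\infty\in o(\beta_nq_n^2)$. Then \eqref{eq:star} fails, but there is $\nu^*\in\cP$ such that for $\rho^\dagger=\mathrm dt\otimes\nu^*$ the minimizers almost surely converge to $\rho^\dagger$.
\end{proposition}
\begin{proof}
We first determine the limit for an arbitrary static ground truth $\mathrm dt\otimes\nu$ with $\nu\in\cP$. Theorem \ref{thm:hom} and \eqref{eq:v00} give $m_n\to1$.

\paragraph{Step 1: Shortest paths through the events.}
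Let $Q(y)$ be the set of maximizers of $k(\cdot,y)$. If $\operatorname{dist}(l(y),D)<r$, it consists of the points of $D$ closest to $l(y)$, and otherwise it is $D$. In both cases it is compact and convex. Call an event a \emph{pin} if $0<\operatorname{dist}(l(y),D)<r$. For a pin, $Q(y)$ is a single point. Because of scattering, pins occur at a rate bounded below independently of $\nu$.

Let $\Pi=\sum_j\delta_{(s_j,y_j)}$ be a configuration with distinct times and at least two pins, the first at time $s_-$ and the last at time $s_+$. Let $\gamma_\Pi\colon[s_-,s_+]\to D$ minimize $\int|\dot\gamma|^2$ subject to $\gamma(s_j)\in Q(y_j)$ for all $s_j\in[s_-,s_+]$. This path is piecewise affine, and it is unique by strict convexity. It depends continuously on the times $s_j$ and the sets $Q(y_j)$, hence measurably on $\Pi$. Let $O(\Pi)$ be the image of Lebesgue measure under $\gamma_\Pi$, and put $O(\Pi)=0$ for all other configurations. Since $L-\|O(\Pi)\|$ is bounded by the waiting times for a pin from the two ends,
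\begin{equation}\label{eq:O}
\E\big[L-\|O(\bm\Pi_L^{A\nu})\|\big]\le C\qquad\text{uniformly in $L$ and $\nu$.}
\end{equation}

Fix $L\in\N$. By Lusin's theorem there is a compact set $\mathcal C$ of configurations, of probability at least $1-1/L$, with the following properties. On $\mathcal C$ the number of events is bounded, the times are distinct and lie in $(0,L)$, and both the indices of the pins and the nodes of $\gamma_\Pi$ depend continuously on $\Pi$.

\paragraph{Step 2: The minimizers follow these paths.}
We claim that on blocks with $\Pi_n^i\in\mathcal C$ and at least two pins, the rescaled minimizer is $o(1)$-close to $\delta_{\gamma_{\Pi_n^i}}$ on $[s_-,s_+]$, uniformly in $i$. By compactness it suffices to consider a sequence of such blocks whose configurations $\Pi^n$ converge to some $\Pi\in\mathcal C$. Let $\mu^n$ be the rescaled minimizers on them. Among curves with the same end values, $\mu^n$ minimizes
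\[
b_nS_{[0,L]}(\mu)+\sum_j\Big[\log\max_xk(x,y_j^n)-\log k\mu_{s_j^n}(y_j^n)\Big]
\]
up to an error $o(b_n)$, where $b_n=m_n\beta_nq_nL/\ell_n\simeq\beta_nq_n^2$.

Comparison with a piecewise geodesic through points of the sets $Q(y_j^n)$ bounds this expression by $O(b_n)$. So $S_{[0,L]}(\mu^n)$ is bounded and the brackets tend to zero. Along a subsequence, $\mu^n$ converges uniformly to a curve $\mu$ with $\mu_{s_j}(Q(y_j))=1$ for all $j$. In particular $\mu_{s_\pm}=\delta_{\gamma_\Pi(s_\pm)}$.

Next we modify $\mu^n$ only between the first and the last pin, replacing it by the piecewise geodesic through the Dirac measures at the interior nodes of $\gamma_{\Pi^n}$. This comparison and lower semicontinuity give $S_{[s_-,s_+]}(\mu)\le\int|\dot\gamma_\Pi|^2$.

The squared distance $\W_2^2$ of two measures is the squared distance of their barycenters plus $\W_2^2$ of the centered measures. The energy of $\mu$ splits accordingly. Since the sets $Q(y_j)$ are convex, the barycenter of $\mu$ satisfies the constraints defining $\gamma_\Pi$. It therefore equals $\gamma_\Pi$, and the centered curve has zero energy. That curve starts at $\delta_0$, so $\mu=\delta_{\gamma_\Pi}$ on $[s_-,s_+]$. This proves the claim.

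\paragraph{Step 3: A fixed point.}
Put $\Theta_L(\nu)=\frac1L\E O(\bm\Pi_L^{A\nu})$. Let $f\in C(D)$ with $|f|\le1$, and let $I\subset[0,T]$ be an interval. We apply Lemma \ref{lem:lln} on $I$ to the bounded functions $\pair f{O(\Pi)}$, $L-\|O(\Pi)\|$ and the indicator of $\Pi\notin\mathcal C$. With Step 2 and \eqref{eq:O} we obtain, almost surely,
\[
\limsup_n\Big|\int_I\pair f{\mu_{n,t}}\dd t-|I|\pair f{\Theta_L(\nu)}\Big|\le\frac{C|I|}L,
\]
with $C$ independent of $L$, $f$, $I$ and $\nu$. It follows that $\Theta_L(\nu)$ converges in norm, uniformly in $\nu$, to some $\Theta(\nu)\in\cP$. It also follows that $\rho_n\to\mathrm dt\otimes\Theta(\nu)$ almost surely.

The map $\nu\mapsto A\nu$ is continuous from the weak-* topology to the norm topology. By \eqref{eq:coupling}, each $\Theta_L$ is therefore continuous, and so is $\Theta\colon\cP\to\cP$. The Schauder--Tychonoff theorem provides $\nu^*$ with $\Theta(\nu^*)=\nu^*$.
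\end{proof}

\begin{thebibliography}{99}

\bibitem{SSW}
B.~Schmitzer, K.~P. Sch\"afers, and B.~Wirth.
Dynamic cell imaging in PET with optimal transport regularization.
\emph{IEEE Trans. Med. Imaging}, 39(5):1626--1635, 2020.

\bibitem{MSW}
M.~Mauritz, B.~Schmitzer, and B.~Wirth.
A Bayesian model for dynamic mass reconstruction from PET listmode data.
\emph{SIAM J. Math. Anal.}, 56, 2024. arXiv:2311.17784.

\bibitem{BF}
K.~Bredies and S.~Fanzon.
An optimal transport approach for solving dynamic inverse problems in spaces of measures.
\emph{ESAIM Math. Model. Numer. Anal.}, 54(6):2351--2382, 2020.

\bibitem{MW}
M.~Mauritz and B.~Wirth.
Convergence of Poisson point processes and of optimal transport regularization with application in variational analysis of PET reconstruction.
\emph{Inverse Problems}, 41:035002, 2025. arXiv:2407.17135.

\bibitem{Silverman}
B.~W. Silverman.
Spline smoothing: the equivalent variable kernel method.
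\emph{Ann. Statist.}, 12(3):898--916, 1984.

\bibitem{GTM}
N.~Garc\'ia Trillos and R.~Murray.
A new analytical approach to consistency and overfitting in regularized empirical risk minimization.
\emph{European J. Appl. Math.}, 28, 2017. arXiv:1607.00274.

\bibitem{DMM}
G.~Dal Maso and L.~Modica.
Nonlinear stochastic homogenization and ergodic theory.
\emph{J. Reine Angew. Math.}, 368:28--42, 1986.

\bibitem{BCK}
Y.~Bakhtin, E.~Cator, and K.~Khanin.
Space-time stationary solutions for the Burgers equation.
\emph{J. Amer. Math. Soc.}, 27(1):193--238, 2014.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Santambrogio}
F.~Santambrogio.
\emph{Optimal Transport for Applied Mathematicians}.
Birkh\"auser, 2015.

\bibitem{Attouch}
H.~Attouch.
\emph{Variational Convergence for Functions and Operators}.
Pitman, 1984.

\bibitem{DalMaso}
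G.~Dal Maso.
\emph{An Introduction to $\Gamma$-Convergence}.
Birkh\"auser, 1993.

\end{thebibliography}
\end{document}
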